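\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\renewcommand\labelenumi{(\roman{enumi})}

\DeclareMathOperator{\ad}{ad}
\newcommand{\df}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\Red}{T^*G\mathbin{/\mkern-6mu/}_{\!\mu}A}

\title[A short proof of the metabelian reduction theorem]{A short proof of the
symplectic reduction of the subRiemannian geodesic flow for metabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bravo-Doddoli, Le Donne and Paddeu proved that the normal Hamiltonian of a
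metabelian simply connected nilpotent Lie group reduces to the Hamiltonian of a
particle in an electro-magnetic field. We give a short direct proof. A partition
of unity provides a cyclic variable, and the whole theorem is read off from the
resulting decomposition of covectors. The proof uses no reduction theorem, no
curvature and no exponential coordinates. It also applies to groups that are not
nilpotent and to abelian subgroups that are not connected.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a Lie group $G$ with a left-invariant subRiemannian structure, the
\emph{normal extremals} are the solutions of the Hamilton equations for a
left-invariant function $H$ on $T^*G$, the \emph{normal Hamiltonian}. Their
projections to $G$ are locally length-minimizing. If $G$ is \emph{metabelian},
then $[G,G]$ lies in a closed abelian subgroup $A$, and one can use the
symmetries coming from $A$ to lower the number of degrees of freedom. For simply
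connected nilpotent $G$, Bravo-Doddoli, Le Donne and Paddeu identified the
reduced system: it describes a charged particle moving in $G/A$ under a magnetic
and an electric potential \cite[Theorem~1.2]{BLP}. The purpose of this note is
to prove their theorem from the definitions.

The statement requires some notation. Let $A$ be a closed abelian subgroup of
$G$ containing $[G,G]$, and let $\fa\subseteq\fg$ be the Lie algebras of $A$ and
$G$. (Closedness is implicit in \cite{BLP}, where $G/A$ is a manifold.) Call
$\Pi:G\to G/A$ and $\pi:T^*(G/A)\to G/A$ the projections. We split the
distribution $\Delta$ at the identity as an orthogonal sum
\[
 \Delta_1=\fh\oplus\fv,\qquad \fv:=\fa\cap\Delta_1,
\]
and we write $\fh_g,\fv_g\subseteq T_gG$ for the left translates of the two
summands. We give $G/A$ the invariant Riemannian metric for which each
$\df_g\Pi|_{\fh_g}$ is an isometry, that is, the one for which $\Pi$ is a
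submetry; see Section~\ref{s sr}. Its dual norm is $\|\cdot\|_{T^*(G/A)}$. For
$\lambda\in T_g^*G$, let $\lambda_A$ be the restriction of $\lambda$ to $\fv_g$
and let $\|\lambda_A\|_A$ be its dual norm. Finally, each $A$-invariant form
$\alpha\in\Omega^1(G,\fa)$ determines $\bar\alpha\in\Omega^1(G/A,\fa)$ by
\[
 \bar\alpha_{\Pi(g)}(\df_g\Pi X):=\alpha_g(X),\qquad
 \forall g\in G,\ \forall X\in\fh_g.
\]
The momentum $J:T^*G\to\fa^*$, the projection $\Pi_\mu:J^{-1}(\mu)\to\Red$ onto
the symplectic reduction, and the reduced Hamiltonian $H_\mu$ are recalled in
Section~\ref{s prelim}.

\begin{Theorem}[After Bravo-Doddoli, Le Donne and Paddeu]\label{t main}
Let $G$ be a Lie group with a left-invariant subRiemannian structure and let $A$
be a closed abelian subgroup containing $[G,G]$. Suppose that $\exp$ is injective
on $\fa$, as is always the case when $G$ is simply connected and nilpotent. Then
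there is an exact $A$-invariant form $\alpha\in\Omega^1(G,\fa)$ with the
following properties, for every $\mu\in\fa^*$.
\begin{enumerate}
\item There is a symplectomorphism $\varphi_\mu$ from $\Red$ onto $T^*(G/A)$,
with its canonical symplectic form, such that
\begin{equation}\label{e main}
 (H_\mu\circ\varphi_\mu^{-1})(\eta)
 =\frac12\big\|\eta+\langle\mu,\bar\alpha\rangle(\pi(\eta))\big\|^2_{T^*(G/A)}
 +\frac12\big\|\langle\mu,\alpha\rangle_A(q)\big\|_A^2
\end{equation}
whenever $\eta\in T^*(G/A)$ and $\Pi(q)=\pi(\eta)$.
\item The map $\varphi_\mu\circ\Pi_\mu$ sends normal extremals with momentum
$\mu$ to solutions of the Hamilton equations for $H_\mu\circ\varphi_\mu^{-1}$.
Conversely, each solution $\eta$ lifts to a normal extremal with momentum $\mu$,
and at a given time $t_0$ exactly one such lift passes through each point of
$J^{-1}(\mu)$ above $\eta(t_0)$.
\end{enumerate}
\end{Theorem}

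The original proof has four ingredients. Malcev bases give a global product
decomposition of $G$, and hence a connection with integrable kernel. The
cotangent bundle reduction theorem \cite[Theorem~6.6.3]{OR}, which goes back to
\cite{Satzer,Kummer}, identifies $\Red$ with $T^*(G/A)$ up to a magnetic term. A
curvature computation shows that this term vanishes. The reduction of the
dynamics of Marsden and Weinstein \cite{MW} then gives (ii). A second route is to
compute a left-invariant frame in global exponential coordinates and to observe
that some of the coordinates do not appear in $H$; see \cite[Section~3.2]{BLP},
and \cite[Section~2.1]{BD} for the setting of Carnot groups.

Our proof needs neither these four ingredients nor the computation of a frame.
We average local logarithms along the cosets of $A$ to get a function
$\theta:G\to\fa$ that changes by a constant under each element of $A$. Every
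covector on $G$ is then uniquely of the form
\[
 \lambda=\eta\circ\df\Pi+\langle\mu,\df\theta\rangle,
\]
and we read this identity in three ways. As an identity between tautological
forms, it gives the symplectomorphism. Restricted to $\Delta$, it gives
\eqref{e main}. In local coordinates, it says that $\mu$ is the momentum
conjugate to $\theta$, which gives (ii).

The devices involved are classical. The elimination of cyclic variables is due to
Routh \cite{Routh}, see also \cite{Arnold}, and the averaging is the standard
argument by which principal $\R^m$-bundles are shown to be trivial. The idea of
shifting covectors by a closed connection form is taken from \cite{BLP}. Our
contribution is the shorter argument, which also shows that nilpotency matters
only through the injectivity of $\exp$ on $\fa$. That hypothesis cannot be
omitted, see Section~\ref{s circle}.

A particular choice of $\theta$ gives the polynomial version of the theorem,
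\cite[Corollary~3.3]{BLP}. Fix orthonormal bases $X_1,\dots,X_n$ of $\fh$ and
$Y_1,\dots,Y_{n_1}$ of $\fv$, and identify $x\in\R^n$ with $\sum_i x_iX_i\in\fh$.

\begin{Cor}\label{c polynomial}
In Theorem~\ref{t main}, let $G$ be simply connected and nilpotent and let $A$ be
connected. Then $\bar\Phi(x):=\Pi(\exp x)$ defines global coordinates
$\bar\Phi:\R^n\to G/A$. One can choose $\alpha$ and the maps $\varphi_\mu$ so
that, in the induced coordinates on $T^*(G/A)$, the function \eqref{e main} is
\begin{equation}\label{e polynomial}
 \frac12\sum_{i=1}^n\big(p_i+\langle\mu,\mathcal A_i(x)\rangle\big)^2
 +\frac12\sum_{l=1}^{n_1}\langle\mu,\beta_l(x)\rangle^2,
\end{equation}
where $\mathcal A_i,\beta_l:\R^n\to\fa$ are the polynomial maps
\begin{equation}\label{e potentials}
 \mathcal A_i(x):=\sum_{k\geq1}\frac{k}{(k+1)!}\ad_x^kX_i,\qquad
 \beta_l(x):=e^{\ad_x}Y_l.
\end{equation}
\end{Cor}

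The series defining $\mathcal A_i$, and the differentiation that produces it,
appear in the work of Le Donne, Lerario, Nalon, Paddeu and Rizzi on the end-point
map of metabelian groups \cite[Section~2]{LLNPR}.

Since our proof treats all values of $\mu$ at once, the integrability criterion
of \cite[Corollary~1.3]{BLP} also follows in a few lines.

\begin{Cor}\label{c integrability}
In the setting of Theorem~\ref{t main}, let $f_1,\dots,f_n$, with $n=\dim G/A$,
be smooth functions on $T^*(G/A)\times\fa^*$. Suppose that for each $\mu$ the
functions $f_i(\cdot,\mu)$ are independent first integrals of
$H_\mu\circ\varphi_\mu^{-1}$ in involution. Then $H$ has $\dim G$ independent
first integrals in involution.
\end{Cor}

Here independence may be understood either everywhere or on a dense set, in the
hypothesis and in the conclusion alike.

\subsection{Organization of the paper}
Section~\ref{s prelim} fixes the definitions and lists the textbook facts that we
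use. Theorem~\ref{t main} and Corollary~\ref{c polynomial} are proved in
Section~\ref{s reduction}, and Corollary~\ref{c integrability} in
Section~\ref{s consequences}. Two examples are given in
Section~\ref{s examples}.

\section{Preliminaries}\label{s prelim}

\subsection{Symplectic structures}
For a manifold $M$ with cotangent projection $\pi_M:T^*M\to M$, the
\emph{tautological form} is $(s_M)_\lambda:=\lambda\circ\df_\lambda\pi_M$, and
the canonical symplectic form is $\omega_M:=\df s_M$. Local coordinates $x$ on
$M$ determine \emph{conjugate momenta} $p$ by $\lambda=\sum_ip_i\df x_i$. In any
such coordinates the Hamilton equations for a function $h$ are
$\dot x=\partial_ph$, $\dot p=-\partial_xh$. The opposite sign convention
reverses time and does not affect Theorem~\ref{t main}.

The subgroup $A$ acts on $T^*G$ by $a\cdot\lambda:=\lambda\circ\df L_{a^{-1}}$.
For $Y\in\fa$ put $Y^\dagger(g):=\frac{\df}{\df t}\exp(tY)g\,\big|_{t=0}$. The
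\emph{momentum} $J:T^*G\to\fa^*$ is defined by
\[
 \langle J(\lambda),Y\rangle:=\lambda(Y^\dagger),\qquad\forall Y\in\fa.
\]
The \emph{symplectic reduction} at $\mu\in\fa^*$ is the quotient
$\Red:=J^{-1}(\mu)/A$, with projection $\Pi_\mu$. Its symplectic form
$\omega_\mu$, and the reduction $H_\mu$ of an $A$-invariant function $H$, are
characterized by
\[
 \Pi_\mu^*\omega_\mu=i^*\omega_G,\qquad H_\mu\circ\Pi_\mu=H\circ i,
\]
where $i:J^{-1}(\mu)\to T^*G$ is the inclusion. We need not assume that the
quotient is a manifold or that $\omega_\mu$ exists, since the proof will show
both.

\subsection{SubRiemannian Lie groups}\label{s sr}
A \emph{left-invariant subRiemannian structure} on $G$ is obtained by left
translation from a subspace $\Delta_1$ that generates the Lie algebra $\fg$ and a
scalar product on $\Delta_1$. Its normal Hamiltonian is
\[
 H(\lambda):=\tfrac12\big\|\lambda|_{\Delta_g}\big\|^2,\qquad
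 \forall\lambda\in T^*_gG.
\]
Let $A$ be a closed subgroup containing $[G,G]$. Then $A$ is normal, $\Pi$ is
both a homomorphism and a principal $A$-bundle, and
\begin{equation}\label{e kernel}
 \ker\df_g\Pi=\{Y^\dagger(g):Y\in\fa\}=\df L_g\fa\supseteq\fv_g.
\end{equation}
The space $\Delta_1+\fa$ contains $[\fg,\fg]$, so it is a subalgebra, and
therefore it equals $\fg$. Hence $\fg=\fh\oplus\fa$, and $\df_g\Pi$ maps $\fh_g$
isomorphically onto $T_{\Pi(g)}(G/A)$. This justifies the definitions of the
metric on $G/A$ and of $\bar\alpha$.

\subsection{Abelian and nilpotent groups}
We use the following standard facts.
\begin{itemize}
\item[(F1)] The exponential map of an abelian Lie group is a covering
homomorphism onto the identity component \cite{HN}. That of a simply connected
nilpotent Lie group is a diffeomorphism \cite[Theorem~1.2.1]{CG}.
\item[(F2)] A homomorphism from a subgroup of an abelian group to a divisible
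abelian group, such as a real vector space, extends to the whole group
\cite[Section~4.1]{Robinson}.
\item[(F3)] In every Lie group, for $X,Z\in\fg$, one has \cite{HN}
\[
 \frac{\df}{\df t}\exp(X+tZ)\exp(-X)\Big|_{t=0}
 =\sum_{k\geq0}\frac{\ad_X^kZ}{(k+1)!}.
\]
\end{itemize}
Fact (F2) is needed only when $A$ is disconnected, and (F3) only for
Corollary~\ref{c polynomial}.

\section{Symplectic reduction by an abelian subgroup}\label{s reduction}

\subsection{The reduction for metabelian groups}
Let $G$ and $A$ be as in Theorem~\ref{t main}. We first construct the cyclic
variable.

\begin{lemma}\label{l theta}
There are a homomorphism $\chi:A\to\fa$ with $\chi(\exp Y)=Y$ for all $Y\in\fa$,
and a smooth map $\theta:G\to\fa$, such that
\begin{equation}\label{e theta}
 \theta(ag)=\chi(a)+\theta(g),\qquad\forall a\in A,\ \forall g\in G.
\end{equation}
\end{lemma}

\begin{proof}
By (F1) and the hypothesis, $\exp$ is an isomorphism from $\fa$ onto the identity
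component of $A$. By (F2) its inverse extends to a homomorphism $\chi:A\to\fa$,
which is smooth because it is smooth near the identity. Cover $G/A$ by the
domains of local sections $\sigma_j$ of $\Pi$, take a subordinate partition of
unity $\rho_j$, and set
\begin{equation}\label{e average}
 \theta(g):=\sum_j\rho_j(\Pi(g))\,\chi\big(g\,\sigma_j(\Pi(g))^{-1}\big).
\end{equation}
Replacing $g$ by $ag$ leaves $\Pi(g)$ unchanged and adds $\chi(a)$ to each value
of $\chi$ in the sum. Since $\sum_j\rho_j=1$, we get \eqref{e theta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t main}]
Take any $\theta$ as in Lemma~\ref{l theta} and set $\alpha:=\df\theta$.
Differentiating \eqref{e theta} in $g$ and in $a$, we see that $\alpha$ is
$A$-invariant and that $\alpha(Y^\dagger)=Y$ for $Y\in\fa$. By \eqref{e kernel},
the map
\[
 (\df_g\Pi,\alpha_g):T_gG\to T_{\Pi(g)}(G/A)\oplus\fa
\]
is therefore an isomorphism. Dually, the formula
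\begin{equation}\label{e key}
 \lambda=\eta\circ\df_g\Pi+\langle\mu,\alpha_g\rangle
\end{equation}
identifies $T^*G$, as a smooth vector bundle over $G$, with the set of triples
$(g,\eta,\mu)$ such that $\eta\in T^*_{\Pi(g)}(G/A)$ and $\mu\in\fa^*$. Write
$P(\lambda):=\eta$. Evaluating \eqref{e key} on $Y^\dagger$ gives
$J(\lambda)=\mu$. Since $\Pi$ and $\alpha$ are $A$-invariant, the action is
$a\cdot(g,\eta,\mu)=(ag,\eta,\mu)$.

\emph{The symplectomorphism.} By this description, $P:J^{-1}(\mu)\to T^*(G/A)$ is
the pull-back along $\pi$ of the principal $A$-bundle $\Pi$. So $\Red$ is a
manifold, and $\varphi_\mu\circ\Pi_\mu=P\circ i$ defines a diffeomorphism
$\varphi_\mu:\Red\to T^*(G/A)$. Composing \eqref{e key} with $\df_\lambda\pi_G$
and using $\Pi\circ\pi_G=\pi\circ P$, we obtain
\begin{equation}\label{e tautological}
 s_G=P^*s_{G/A}+\langle J,\pi_G^*\alpha\rangle.
\end{equation}
On $J^{-1}(\mu)$ the last term is the exact form
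$\df\langle\mu,\theta\circ\pi_G\rangle$. Hence
$i^*\omega_G=\Pi_\mu^*\varphi_\mu^*\omega_{G/A}$, which says that
$\omega_\mu=\varphi_\mu^*\omega_{G/A}$.

\emph{The Hamiltonian.} For $X\in\fh_g$ and $V\in\fv_g$, formulas \eqref{e key}
and \eqref{e kernel} give
\[
 \lambda(X)=\big(\eta+\langle\mu,\bar\alpha\rangle\big)(\df_g\Pi X),\qquad
 \lambda(V)=\langle\mu,\alpha_g(V)\rangle.
\]
The sum $\Delta_g=\fh_g\oplus\fv_g$ is orthogonal, and $\df_g\Pi$ is an isometry
from $\fh_g$ onto $T_{\Pi(g)}(G/A)$. Thus $H(\lambda)$ is the right-hand side of
\eqref{e main} with $q=g$. As $g$ is an arbitrary point of
$\Pi^{-1}(\pi(\eta))$, this proves (i).

\emph{The extremals.} Being $A$-invariant, $H$ is a smooth function
$h(\eta,\mu)$ of $\eta$ and $\mu$ alone, and
$h(\cdot,\mu)=H_\mu\circ\varphi_\mu^{-1}$. If $x$ are local coordinates on $G/A$
with conjugate momenta $p$, then $(x\circ\Pi,\theta)$ are local coordinates on
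$G$, and by \eqref{e key} their conjugate momenta are $(p,\mu)$. The Hamilton
equations for $H$ are therefore
\begin{equation}\label{e hamilton}
 \dot\mu=0,\qquad \dot x=\partial_ph,\qquad \dot p=-\partial_xh,\qquad
 \dot\theta=\partial_\mu h(\eta,\mu).
\end{equation}
The first three say that $\mu$ is constant and that $\eta$ solves the Hamilton
equations for $h(\cdot,\mu)$. Conversely, let $\eta$ be such a solution on an
interval, and let $\Pi(g_0)=\pi(\eta(t_0))$. Take any smooth lift $\gamma$ of
$\pi\circ\eta$ to $G$ with $\gamma(t_0)=g_0$, and put
\[
 Y(t):=\theta(g_0)-\theta(\gamma(t))
 +\int_{t_0}^t\partial_\mu h(\eta(\tau),\mu)\,\df\tau.
\]
By \eqref{e theta}, the curve $\big(\exp(Y(t))\gamma(t),\eta(t),\mu\big)$ also
satisfies the last equation in \eqref{e hamilton}. It is thus a normal extremal
lifting $\eta$ and passing through $(g_0,\eta(t_0),\mu)$. It is the only one, by
uniqueness for ordinary differential equations.
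\end{proof}

\begin{Remark}
Suppose that $A$ is normal but does not contain $[G,G]$, the other hypotheses
being unchanged. Then $\df_g\Pi$ maps $\fh_g$ isometrically onto the fiber of the
quotient distribution $\df\Pi(\Delta)$. The same proof applies, provided that
$\bar\alpha$ and the first norm in \eqref{e main} are taken on this distribution.
\end{Remark}

\subsection{The reduction in coordinates}
When a global section is at hand, the sum \eqref{e average} can be taken to have
a single term, and $\alpha$ becomes explicit.

\begin{proof}[Proof of Corollary~\ref{c polynomial}]
Since $G$ is simply connected and $A$ is connected, the abelian group $G/A$ is
simply connected. By (F1), the map
$\bar\Phi=\exp_{G/A}\circ\,\df_1\Pi|_{\fh}$ is an isomorphism of Lie groups. It
carries $\partial_{x_1},\dots,\partial_{x_n}$ to the orthonormal frame
$\df\Pi X_1,\dots,\df\Pi X_n$. It also coincides with the coordinates of second
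type on $G/A$ used in \cite{BLP}, because $G/A$ is abelian.

Use in \eqref{e average} the single section $\bar\Phi(x)\mapsto\exp x$; here
$\chi=\log$. For $x\in\fh$, and for $Z\in\fg=\fh\oplus\fa$ with component $Z'$ in
$\fh$, we have
\[
 \theta\big(\exp(x)\exp(tZ)\big)=\log\big(\exp(x)\exp(tZ)\exp(-x-tZ')\big).
\]
The argument of $\log$ is the product of $\exp(x)\exp(tZ)\exp(-x)$ and the
inverse of $\exp(x+tZ')\exp(-x)$. Differentiating at $t=0$ with (F3), we get
\[
 \alpha_{\exp x}(\df L_{\exp x}Z)
 =e^{\ad_x}Z-\sum_{k\geq0}\frac{\ad_x^kZ'}{(k+1)!}.
\]
This equals $\mathcal A_i(x)$ for $Z=Z'=X_i$, and $\beta_l(x)$ for $Z=Y_l$,
$Z'=0$. The series are finite because $\fg$ is nilpotent. Now \eqref{e main} with
$q=\exp x$ is \eqref{e polynomial}.
\end{proof}

\section{A consequence of the symplectic reduction}\label{s consequences}

\begin{proof}[Proof of Corollary~\ref{c integrability}]
We use the canonical coordinates of \eqref{e hamilton}. Two functions of
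$(\eta,\mu)$ do not depend on $\theta$, so their Poisson bracket on $T^*G$ is
their bracket on $T^*(G/A)$, computed with $\mu$ fixed. Hence $H=h(P,J)$, the $n$
functions $f_i(P,J)$ and the $\dim A$ components of $J$ all commute. The Jacobian
matrix of $(f_1,\dots,f_n,\mu)$ with respect to $(\eta,\mu)$ is block triangular,
and has full rank wherever the $f_i(\cdot,\mu)$ are independent. Since $(P,J)$ is
a submersion, and in particular an open map, independence passes to $T^*G$.
\end{proof}

\section{Examples}\label{s examples}

\subsection{The Cartan group}
Let $G$ be the free nilpotent group of rank $2$ and step $3$, with orthonormal
generators $X_1,X_2$, and let $A=[G,G]$. Call $\mu_1,\mu_2,\mu_3$ the values of
$\mu$ on $[X_1,X_2]$, $[X_1,[X_1,X_2]]$ and $[X_2,[X_1,X_2]]$. Here $\fv=0$, and
by \eqref{e potentials} the reduced Hamiltonian is
\[
 \frac12\big(p_1-x_2b(x)\big)^2+\frac12\big(p_2+x_1b(x)\big)^2,\qquad
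 b(x):=\frac{\mu_1}{2}+\frac{\mu_2x_1+\mu_3x_2}{3}.
\]
The magnetic field is
$\partial_{x_1}(x_1b)+\partial_{x_2}(x_2b)=\mu_1+\mu_2x_1+\mu_3x_2$. It agrees
with that of the Hamiltonian in \cite[Section~7.1]{BLP}, which corresponds to
another choice of $\theta$.

\subsection{A subgroup containing a circle}\label{s circle}
Let $G=\R^2\times\R/\Z$ with the product
\[
 (x,y,z)(x',y',z'):=(x+x',y+y',z+z'+xy').
\]
This quotient of the Heisenberg group is nilpotent and metabelian. The subgroup
$A:=\Z^2\times\R/\Z$ is closed and abelian, it contains $[G,G]$, and
$G/A=\R^2/\Z^2$. The form $\alpha:=\df z-x\,\df y$ is left-invariant and
satisfies $\alpha(Y^\dagger)=Y$ for $Y\in\fa=\R$. Only these properties of
$\alpha$ were used to derive \eqref{e key} and \eqref{e tautological}. It follows
that $\Red$ is $T^*(G/A)$ with the form
\[
 \omega_{G/A}-\mu\,\pi^*(\df x\wedge\df y).
\]
Its integral over the zero section is $-\mu$. For $\mu\neq0$ the form is not
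exact, so the reduction is not symplectomorphic to $(T^*(G/A),\omega_{G/A})$.
Thus Theorem~\ref{t main} fails if the injectivity of $\exp$ on $\fa$ is omitted.

\end{document}
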